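\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{proposition}[theorem]{\indent Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\indent Definition}
\newtheorem{remark}[theorem]{\indent Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\case}[1]{\par\medskip\textit{#1}}

\title{Rationality of Four-Dimensional Quotients\\ by Monomial Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $K$ be a field of characteristic $\ne2$ in which every element is a square, and let a finite $2$-group act on $K(x_1,x_2,x_3,x_4)$ by monomial $K$-automorphisms. Apart from one explicit action, which we leave undecided, we prove that the fixed field is either rational or isomorphic to one of two explicit non-rational fields. The unramified Brauer group tells which case occurs. There is no exception for purely monomial actions, nor in the application to linear representations of dimension $\le7$.
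\end{abstract}

\section{Introduction}

Let $K$ be a field. A $K$-automorphism $g$ of the rational function field $K(x_1,\dots,x_n)$ is \emph{monomial} if
\[
g(x_j)=c_j\prod_{i=1}^n x_i^{m_{ij}},\qquad c_j\in K^\times,\quad \rho(g):=(m_{ij})\in GL_n(\Z),
\]
and \emph{purely monomial} if moreover all $c_j=1$. Work on Noether's problem leads to the question whether the fixed field of a finite group of such automorphisms is rational (= purely transcendental) over $K$. In two and three variables one has the following answers.

\begin{theorem}[Hajja \cite{Ha}]\label{t1.1}
For every field $K$, the fixed field of a finite group of monomial $K$-automorphisms of $K(x_1,x_2)$ is rational over $K$.
\end{theorem}

\begin{theorem}[{Kang and Prokhorov \cite[Theorem 1.3]{KP}}]\label{t1.2}
Suppose that $\operatorname{char}K\ne2$ and that every element of $K$ is a square. Then the fixed field of a finite $2$-group of monomial $K$-automorphisms of $K(x_1,x_2,x_3)$ is rational over $K$.
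\end{theorem}

Hoshi, Kitayama and Yamasaki \cite{HKiY} extended Theorem \ref{t1.2} to all finite groups; see also \cite{Pr}, and \cite{Ya} for other ground fields. In four variables the conclusion fails, already for $C_2^3$ over $\C$ \cite[Example 5.11]{CHKK}. The general results that we know of in four variables concern purely monomial actions only. We write $\Br_u$ for the unramified Brauer group.

\begin{theorem}[{Hoshi, Kang and Kitayama \cite[Theorem 1.16]{HKK}}]\label{t1.3}
Let a finite group $G\subset GL_4(\Z)$ act purely monomially. If the $G$-lattice $\Z^4$ is decomposable, then $K(x_1,\dots,x_4)^G$ is rational over $K$.
\end{theorem}

\begin{theorem}[{Hoshi, Kang and Yamasaki \cite[Theorem 1.10]{HKaY}}]\label{t1.4}
Among the $710$ conjugacy classes of finite groups $G\subset GL_4(\Z)$, acting purely monomially, exactly five have $\Br_u(\C(x_1,\dots,x_4)^G)\ne0$. Three of these are $2$-groups: $D_4$, $QD_8$ and $Q_8$, with {\rm GAP} labels $(4,12,4,12)$, $(4,32,3,2)$ and $(4,32,1,2)$. Their groups $\Br_u$ are $\Z/2$, $\Z/2$ and $(\Z/2)^2$.
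\end{theorem}

It is left open in \cite{HKaY} whether the fixed fields with $\Br_u=0$ are rational. We will settle this for $2$-groups. More generally, we allow arbitrary coefficients $c_j$ and determine the fixed field up to isomorphism.

Let $E_0$ be the rational function field in four variables over $K$. Let $E_1$ and $E_2$ be the function fields of the following fourfolds in $\mathbb A^6_K$:
\begin{align*}
E_1:&\quad st\,y_1^2+(1-s)(1-t)\,y_2^2=1, & s(1-t)\,z_1^2+(1-s)t\,z_2^2&=1;\\
E_2:&\quad st\,y_1^2+(1-s)(1-t)\,y_2^2=1, & s(1-t)\,z_1^2+(1-s)\,z_2^2&=t.
\end{align*}
If $G$ acts monomially, the fixed field of $\operatorname{Ker}\rho$ is generated by $n$ power products of the variables, and $G/\operatorname{Ker}\rho$ acts monomially on them. We call this the \emph{reduction} of the action. Two actions are \emph{equivalent} if their reductions become the same group of automorphisms after a monomial change of variables. Equivalent actions have isomorphic fixed fields. Finally, let $G_*$ be the group of order $32$ generated by
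\begin{equation}\label{e1.1}
\begin{aligned}
g_1&:(x_1,x_2,x_3,x_4)\mapsto(x_2,\ 1/x_1,\ x_4,\ 1/x_3),\\
g_2&:(x_1,x_2,x_3,x_4)\mapsto(x_3,\ x_4,\ -x_1,\ -x_2),\\
g_3&:(x_1,x_2,x_3,x_4)\mapsto(x_1,\ -x_2,\ -1/x_3,\ 1/x_4).
\end{aligned}
\end{equation}
Our main result is the following theorem.

\begin{theorem}\label{t1.5}
Let $K$ be a field such that
\begin{enumerate}
\item[{\rm (i)}] $\operatorname{char}K\ne2$, and
\item[{\rm (ii)}] every element of $K$ is a square in $K$.
\end{enumerate}
Let a finite $2$-group $G$ act on $K(x_1,\dots,x_4)$ by monomial $K$-automorphisms, and assume that the action is not equivalent to that of $G_*$. Then $K(x_1,\dots,x_4)^G$ is $K$-isomorphic to one of $E_0$, $E_1$, $E_2$. All three fields occur, and $\Br_u(E_j\otimes_K\bar K)\simeq(\Z/2)^j$.

In particular, the following are equivalent: the fixed field is rational over $K$; it is stably rational over $K$; it is retract rational over $K$; $\Br_u(\bar K(x_1,\dots,x_4)^G)=0$.
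\end{theorem}

We have not been able to decide whether the fixed field of $G_*$ is rational, or even stably rational. Over $\C$ its unramified Brauer group vanishes (Remark \ref{r5.3}). We also do not treat groups other than $2$-groups. The group $G_*$ does not interfere with the following two applications.

\begin{theorem}\label{t1.6}
The conclusions of Theorem \ref{t1.5} hold for every purely monomial action of a finite $2$-group in four variables. If $G\subset GL_4(\Z)$ is a $2$-group, then $\C(x_1,\dots,x_4)^G$ is rational unless $G$ is one of the three groups in Theorem \ref{t1.4}. For these groups the fixed fields are $E_1$, $E_1$ and $E_2$ respectively.
\end{theorem}

\begin{theorem}\label{t1.7}
Let $K$ be as in Theorem \ref{t1.5}, and let $V$ be a representation of a finite $2$-group $G$ over $K$. Suppose that $\dim V\le7$, or that $V$ is a direct sum of four $2$-dimensional representations. Then $K(V)^G$ and $K(\PP(V))^G$ are rational over a common subfield which is $K$-isomorphic to $K$, $E_1$ or $E_2$.

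If $K=\C$ and $V$ is faithful, then each of $\C(V)^G$ and $\C(x_g:g\in G)^G$ is rational if and only if the Bogomolov multiplier $B_0(G)$ vanishes.
\end{theorem}

The cases where $\dim V\le5$, or $V$ is a sum of three $2$-dimensional irreducible representations, are \cite[Theorem 1.4]{KP}. For groups of order $64$ and $128$ with $B_0(G)\ne0$, it was found in \cite{CHKK,Ho} that only a few stable isomorphism classes of fixed fields occur.

The paper is arranged as follows. Section 2 collects preliminaries. In Section 3 we find the conics over a two-dimensional monomial quotient that can arise from a monomial action. Sections 4 and 5 prove Theorem \ref{t1.5} when $\rho$ is reducible over $\Q$ and irreducible over $\Q$ respectively. Section 6 contains the applications. The idea of fibring the quotient in forms of $\PP^1\times\PP^1$ comes from \cite[Section 4]{KP}. There the base is a curve and Tsen's theorem applies. Here it is a surface; see \cite{KT} for such fibrations in general. The proof of Theorem \ref{t1.5} uses neither a computer nor the list of finite subgroups of $GL_4(\Z)$.

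\medskip
Standing Notations. From now on $K$ satisfies (i) and (ii). We write $g=(f_1,\dots,f_n)$ for the automorphism with $g(x_i)=f_i$. The lattice of power products of the variables is denoted by $M$. A \emph{scaling} is a monomial automorphism $g$ with $\rho(g)=I$. An action is \emph{reduced} if $\rho$ is injective, and \emph{reducible} if $M\otimes\Q$ is a reducible representation. A \emph{fixed point} of a monomial automorphism means one in $(\bar K^\times)^n$. A \emph{four-group} is a group isomorphic to $C_2\times C_2$. We call a field \emph{admissible} if it is $K$-isomorphic to $E_0$, $E_1$ or $E_2$.

\section{Preliminaries}

\begin{theorem}[{\cite[Lemma 18.1]{KMRT}}]\label{t2.1}
Let a finite group $G$ act faithfully on a field $L$ and semilinearly on a finite-dimensional $L$-vector space $S$. Then $S$ has a basis of invariant vectors. Hence $L(S)^G$ and $L(\PP(S))^G$ are rational over $L^G$.
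\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{AHK}}]\label{t2.2}
Let a finite group $G$ act on the rational function field $L(x)$ so that $g(L)=L$ and $g(x)\in Lx+L$ for all $g\in G$. Then $L(x)^G$ is rational over $L^G$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.3]{CHK}, \cite[p.~1176]{HHR}}]\label{t2.3}
Let $L\supset K$ be a field and $a,b\in L^\times$. The fixed field of the $L$-automorphism $(a/x,b/y)$ of $L(x,y)$ is generated over $L$ by
\[
\frac{x-a/x}{xy-ab/(xy)}\quad\text{and}\quad\frac{y-b/y}{xy-ab/(xy)}.
\]
If $a=b=1$, it is also generated by $(xy+1)/(x+y)$ and $(xy-1)/(x-y)$.
\end{theorem}

\begin{defn}
Let $\cN_n$ be the group of automorphisms $x_i\mapsto c_ix_{\pi(i)}^{\pm1}$, where $c_i\in K^\times$ and $\pi\in S_n$. Let $\cW_n$ be the subgroup where all $c_i=\pm1$. It is the centralizer of $(1/x_1,\dots,1/x_n)$ in $\cN_n$.

The \emph{Cayley substitution} $u=(1-x)/(1+x)$ turns $x\mapsto1/x$ into $u\mapsto-u$, and $x\mapsto-x$ into $u\mapsto1/u$. Applied to all variables, it carries $\cW_n$ onto $\cW_n$.
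\end{defn}

Every finite $2$-subgroup of $GL_2(\Z)$ is conjugate to a group of signed permutation matrices \cite[Lemma 4.3]{KP}. So a finite $2$-group of monomial automorphisms in two variables lies in $\cN_2$ after a change of basis of $M$.

\begin{lemma}\label{l2.5}
Let $G$ be a finite $2$-group of monomial automorphisms, and let $M'$ be a $G$-stable lattice with $M\subset M'\subset M\otimes\Z[1/2]$. The extensions of the elements of $G$ to $K(M')$ form a finite $2$-group of monomial automorphisms. This action is equivalent to the given one and has the same fixed field.
\end{lemma}

\begin{proof}
The coefficients of $g\in G$ form a homomorphism $M\to K^\times$. By (i) and (ii) it has exactly $[M':M]=[K(M'):K(M)]$ extensions to $M'$.
\end{proof}

The next lemma is a monomial version of the induction in \cite[Section 4]{KP}.

\begin{lemma}\label{l2.6}
Let $G\subset\cN_2$ be a finite $2$-group and $N$ a normal subgroup. Then $K(x,y)^N=K(x',y')$, where $G$ acts on $x',y'$ through $\cN_2$.
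\end{lemma}

\begin{proof}
It suffices to make the action monomial. By induction we may assume that $N=\langle g\rangle$ is central of order $2$. If $g$ is a scaling, take invariant power products.

Suppose that $\rho(g)\ne I$ is diagonal. After rescaling and renaming, $g=(1/x,1/y)$ or $g=(1/x,\pm y)$. In the first case $G\subset\cW_2$. In the second, the elements of $G$ have the form $(\pm x^{\pm1},cy^{\pm1})$. In both cases the Cayley substitution in the variables inverted by $g$ keeps $G$ monomial and makes $g$ a scaling.

If $\rho(g)$ is not diagonal, replace $y$ by $g(x)$, so that $g=(y,x)$. Modulo $g$, each element of $G$ is $(cx,cy)$ or $(c/x,c/y)$. These act monomially on $x+y$ and $xy$.
\end{proof}

We turn to conics; see \cite{GS} for the standard facts. Let $L\supset K$ be a field. The symbol $(a,b)\in\Br(L)$ is the class of the conic $a\xi^2+b\eta^2=1$, and also of the conic $a=\xi^2-b\eta^2$. Since the elements of $K$ are squares,
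\begin{equation}\label{e2.1}
(a,a)=(a,1-a)=0,\qquad (a,b)=(a+b,ab).
\end{equation}
A smooth projective conic is determined by its class $\alpha$, and we denote it by $C_\alpha$. Write $L(\alpha,\alpha')$ for the function field of $C_\alpha\times C_{\alpha'}$. If $\alpha+\alpha'$ is also the class of a conic, then $C_{\alpha'}\simeq C_{\alpha+\alpha'}$ over $L(C_\alpha)$. Hence (cf.\ \cite{Ko})
\begin{equation}\label{e2.2}
L(\alpha,\alpha')\simeq L(\alpha,\alpha+\alpha').
\end{equation}

Let $L'/L$ be finite Galois with group $H$, and let $H$ act on a new variable $y$ through $\phi:H\to PGL_2(K)=SL_2(K)/\{\pm1\}$. Then $L'(y)^H$ is the function field of a conic over $L$ whose class comes from $H^2(H,\{\pm1\})$. If $\phi(H)$ is a four-group and the fixed field of $\operatorname{Ker}\phi$ is $L(\sqrt a,\sqrt b)$, this class is $(a,b)$.

Let $\iota$ be a $K$-automorphism of $L$ of order $2$. We write $R(L,\iota,\alpha)$ for the function field of the Weil restriction of $C_\alpha$ to $L^\iota$. Concretely, adjoin to $L$ a generic point $(\xi,\eta)$ of $C_\alpha$ and an independent generic point $(\bar\xi,\bar\eta)$ of the conjugate conic. Extend $\iota$ by $\xi\leftrightarrow\bar\xi$, $\eta\leftrightarrow\bar\eta$, and take the fixed field.

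\begin{lemma}\label{l2.7}
Let $L=K(s,t)$ be a rational function field, $\alpha=(s,t)$, and let $s',t'$ be polynomials of degree one in $s,t$. Then $L(\alpha,(s',t'))$ is rational over $K$. If $\iota$ is an involution with $\iota(s)=s'$ and $\iota(t)=t'$, then $R(L,\iota,\alpha)$ is rational over $K$.
\end{lemma}

\begin{proof}
The equations $s\xi^2+t\eta^2=1$ and $s'\bar\xi^2+t'\bar\eta^2=1$ are linear in $s,t$. Their determinant is non-zero, because $\xi/\eta$ and $\bar\xi/\bar\eta$ are algebraically independent. So the first field is $K(\xi,\eta,\bar\xi,\bar\eta)$. The involution permutes these four variables, so its fixed field is rational.
\end{proof}

\section{Conics over two-dimensional quotients}

For a rational function field $K(s,t)$, put
\[
(s_0,s_1,s_2)=(s,\,1-s,\,-1),\qquad (t_0,t_1,t_2)=(t,\,1-t,\,-1).
\]
Let $\Sigma=S_3\wr C_2$ act on $K(s,t)$ by permuting $(s_0:s_1:s_2)$, permuting $(t_0:t_1:t_2)$, and interchanging $s$ and $t$. Let $V_s$ be the group of square classes generated by $s$ and $1-s$, and define $V_t$ likewise. The four symbols $(s_i,t_j)$ with $i,j\in\{0,1\}$ are independent, as their residues at $s=0$ and $s=1$ show. They span a $\Sigma$-stable group
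\[
\mathcal B(s,t)\simeq V_s\otimes V_t.
\]
This group has nine elements of rank one, the symbols $(s_i/s_j,\,t_k/t_l)$. It has six elements of rank two, the classes $\eta_\pi$ of the conics $\sum_i s_it_{\pi(i)}z_i^2=0$ for $\pi\in S_3$. The group $\Sigma$ is transitive on the elements of each rank. We have
\begin{equation}\label{e3.1}
\eta_1=(s,1-t)+(1-s,t)=\Bigl(\frac st,\frac{1-s}{1-t}\Bigr),\qquad K\Bigl(\frac st,\frac{1-s}{1-t}\Bigr)=K(s,t).
\end{equation}
By definition, $K(s,t)(\eta_1,\eta_\pi)$ is $E_1$ for $\pi=(0\,1)$ and $E_2$ for $\pi=(0\,1\,2)$.

Now let $H\subset\cN_2$ be a finite $2$-group and $L=K(x,y)^H$. Let $\Omega$ be obtained from $K(x,y)$ by adjoining all $2^n$-th roots of $x$ and $y$. It is Galois over $L$ by Lemma \ref{l2.5}. Put $\hat\Gamma=\operatorname{Gal}(\Omega/L)$ and
\[
B(H)=\operatorname{Image}\bigl\{H^2(\hat\Gamma,\{\pm1\})\to\Br(L)\bigr\}.
\]
Passing to an equivalent action of a $2$-group does not change $\Omega$, $L$ or $B(H)$.

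Let $\mu\subset K^\times$ be the group of roots of unity of $2$-power order. Then $K^\times/\mu$ is uniquely $2$-divisible. So the reduced actions with a given lattice are classified by
\[
H^1(H,\operatorname{Hom}(M,K^\times))=H^1(H,\operatorname{Hom}(M,\mu))=H^2(H,\operatorname{Hom}(M,\Z)).
\]
Hence the equivalence classes correspond to the twelve plane crystallographic groups $\Gamma$ whose point group is a $2$-group, and $\hat\Gamma$ is the pro-$2$ completion of $\Gamma$. The table below lists a representative $H$ and a standard presentation of $\Gamma$ \cite[Chapter 4]{CM}. In it $H_0=\langle(1/x,y),(x,1/y)\rangle$, and $d$ is the number of relators, minus the number of generators, plus the rank of $\Gamma/[\Gamma,\Gamma]$.

\begin{center}
\begin{tabular}{l|l|l|c}
type & generators of $H$ & relators of $\Gamma$ & $d$\\ \hline
p1 & $1$ & $[a,b]$ & 1\\
pg & $(-x,1/y)$ & $a^2b^2$ & 0\\
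pm & $(x,1/y)$ & $a^2,\ b^2,\ [a,c],\ [b,c]$ & 2\\
cm & $(y,x)$ & $a^2,\ [a,b^2]$ & 1\\
p2 & $(1/x,1/y)$ & $a^2,\ b^2,\ c^2,\ (abc)^2$ & 1\\
pgg & $(1/x,1/y),\ (-1/x,-y)$ & $(ab)^2,\ (ab^{-1})^2$ & 0\\
pmg & $(1/x,y),\ (-x,1/y)$ & $a^2,\ b^2,\ c^2,\ [a,bc]$ & 1\\
p4 & $(y,1/x)$ & $a^4,\ b^4,\ (ab)^2$ & 1\\
pmm & $H_0$ & $a_i^2,\ (a_ia_{i+1})^2\quad(i\in\Z/4)$ & 4\\
cmm & $H_0,\ (-x,-y)$ & $a^2,\ b^2,\ c^2,\ (ab)^2,\ (acbc)^2$ & 2\\
p4g & $H_0,\ (y,-x)$ & $a^2,\ b^4,\ [a,b]^2$ & 1\\
p4m & $H_0,\ (y,x)$ & $a^2,\ b^2,\ c^2,\ (ab)^4,\ (bc)^4,\ (ca)^2$ & 3
\end{tabular}
\end{center}

All these representatives are reduced except those for cmm and p4g. These two arise from reduced subgroups of $\cN_2$ by passing to the variables $\sqrt{xy}$ and $\sqrt{x/y}$, which span an $\cN_2$-stable lattice.

\begin{lemma}\label{l3.1}
$|B(H)|\le2^d$.
\end{lemma}

\begin{proof}
The group $B(H)$ is a subquotient of the $2$-torsion subgroup of $H^2(\hat\Gamma,\mu)$. The map $H^2(\hat\Gamma,\mu)\to H^2(\Gamma,\mu)$ is injective. Indeed, a class comes from a central extension of a finite quotient of $\hat\Gamma$ by $\mu$. Any lifting of $\Gamma$ to this extension has a finite $2$-group as its image, so it extends to $\hat\Gamma$.

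Since $\mu$ is divisible, $H^2(\Gamma,\mu)=\operatorname{Hom}(H_2(\Gamma,\Z),\mu)$. Finally, $H_2(\Gamma,\Z)$ is a quotient of the second homology group of the presentation complex, which is $\Z^d$.
\end{proof}

If $a,b\in L^\times$ are squares in $\Omega$, then $(a,b)\in B(H)$. Corestriction maps $B(H')$ into $B(H)$ for $H'\subset H$. We need one more source of classes.

\begin{lemma}\label{l3.2}
Let $a\in\Omega$ have degree $2$ over $L$, with conjugate $\bar a\ne-a$. If $a$ is a square in $\Omega$, then
\[
\beta(a):=\bigl(a+\bar a,\ a\bar a(a-\bar a)^2\bigr)\in B(H).
\]
\end{lemma}

\begin{proof}
Put $h=\sqrt a+\sqrt{-1}\sqrt{\bar a}$ and $\delta=\sqrt a\sqrt{\bar a}\,(a-\bar a)$. Each $\gamma\in\hat\Gamma$ permutes $\sqrt a$ and $\sqrt{\bar a}$ up to signs. So $\gamma(h)=c_\gamma h$ if $\gamma(\delta)=\delta$, and $\gamma(h)=c_\gamma(a+\bar a)/h$ otherwise, with $c_\gamma^4=1$. Let $\gamma$ send a new variable $z$ to $c_\gamma z$ or $c_\gamma/z$ accordingly. This defines a homomorphism $\hat\Gamma\to PGL_2(K)$. The element $z'=h/z$ is sent to $z'$ or $(a+\bar a)/z'$. Hence the associated conic has class $(a+\bar a,\delta^2)$.
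\end{proof}

\begin{lemma}\label{l3.3}
Let $F\subset K(u,v)$ be the fixed field of $(-u,-v)$. Put
\[
p=uv,\qquad q=\frac uv,\qquad w=\frac{q-p}{1-pq}=\frac{q(1-v^2)}{1-u^2},\qquad f=\frac{1-p}{1+p}.
\]
Then $F=K(p,w)=K(f,w)$, and in $\Br(F)$ we have
\[
\cores(1-u,1\mp v)=(1\mp p,w),\qquad (1-u^2,1-v^2)=(w,f).
\]
The generators $(-u,v)$, $(u,1/v)$, $(v,u)$ of $\cW_2$ send the pair $w,f$ respectively to
\[
-w,\ 1/f;\qquad -w,\ f(1-w)/(1+w);\qquad 1/w,\ f.
\]
\end{lemma}

\begin{proof}
We have $F=K(p,q)=K(p,w)$. By \eqref{e2.1},
\[
(1-u,1-v)=(1-u,\ u(1-v))=(1-p,\ u(1-u)(1-v)).
\]
The corestriction of this class is $(1-p,\ pq(1-u^2)(1-v^2))=(1-p,w)$. Replacing $v$ by $-v$ gives the formula with the other sign. Adding the two gives $(1-u^2,1-v^2)=(1-p^2,w)=(w,f)$. The last assertion follows by substitution, using $(1-w)/(1+w)=(1+p)(1-q)/\bigl((1-p)(1+q)\bigr)$.
\end{proof}

\begin{defn}
Call $c\in K(b)^\times$ \emph{split} if all its zeros and poles are $K$-rational. Let $\iota$ be an involution of $L$ and $0\ne\alpha\in\Br(L)$. The triple $(L,\iota,\alpha)$ is
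\begin{enumerate}
\item[(A)] of \emph{type A} if one can write $L=K(b,f)$ with $\alpha=(b,f)$, $\iota(b)\in\{\pm b,\ \pm1/b,\ 1-b\}$, and $\iota(f)=cf^{\pm1}$ for a split $c\in K(b)^\times$;
\item[(B)] of \emph{type B} if one can write $L=K(s,t)$ with $\alpha\in\mathcal B(s,t)$ and $\iota\in\Sigma$.
\end{enumerate}
\end{defn}

\begin{proposition}\label{p3.5}
Let $H\subset\cN_2$ be a finite $2$-group and $L=K(x,y)^H$.

{\rm (1)} There are $s,t$ such that $L=K(s,t)$ and $B(H)\subset\mathcal B(s,t)$.

{\rm (2)} Suppose that $H$ has index $2$ in $G\subset\cN_2$. Let $\iota$ be the induced involution of $L$, and let $0\ne\alpha\in B(H)$. Then $(L,\iota,\alpha)$ is of type B if $H$ is of type {\rm pmm} or {\rm p4m}, and of type A otherwise.
\end{proposition}

\begin{proof}
For (1) we may take $G=H$. Divide by the scalings in $H$, and choose a basis in which $G\subset\cN_2$. Then bring $H$ to the form in the table, carrying $G$ along. We still have $G\subset\cN_2$. Indeed, for p1 and p2 only a rescaling is needed, and for the other types the normalizer of $\rho(H)$ in $GL_2(\Z)$ consists of signed permutation matrices.

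Put $X=(x+1/x)/2$ and $Y=(y+1/y)/2$. The elements $1\pm X$ and $1\pm Y$ are squares in $\Omega$. For p2, p4 and the last four types, $(1/x,1/y)$ is central in $G$, so $G\subset\cW_2$. This is clear when $H$ is reduced. For cmm and p4g it holds because $H_0$ is generated by the elements of $H$ that fix a curve pointwise. Thus, for the last four types, $G/H_0$ acts on $K(x,y)^{H_0}=K(X,Y)$ by signed permutations of $X,Y$.

In each case we exhibit $d$ independent elements of $B(H)$. They span it by Lemma \ref{l3.1}.

\case{Case 1.} pg and pgg. Here $B(H)=0$, and $L$ is rational by Theorem \ref{t1.1}.

\case{Case 2.} p1. The non-zero class is $(x,y)$. If $\rho(\iota)$ is diagonal, rescale $x$ and take $b=x$, $f=y$. Otherwise replace $y$ by $\iota(x)$, and take $b=x/y$, $f=y$. Then $\iota(b)=1/b$ and $\iota(f)=bf$.

\case{Case 3.} pm. We have $L=K(Y,x)$, and $B(H)$ is spanned by $(1\pm Y,x)$. Also $\iota(Y)=\pm Y$ and $\iota(x)=cx^{\pm1}$ with $c\in K^\times$. Take $s=(1+Y)/2$ and $t=f=x$, and let $b$ be $s$, $1-s$ or $s/(1-s)$ according to $\alpha$.

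\case{Case 4.} cm. Put $f=x+y$ and $b=(x-y)^2/(xy)$. Then $xy=f^2/(b+4)$, so $L=K(b,f)$, and $(b,f)=\beta(x)\in B(H)$. The involution is induced by $(cx,cy)$ or $(c/x,c/y)$. It fixes $b$ and sends $f$ to $cf$ or $c(b+4)/f$.

\case{Case 5.} p2 and pmg. Put $v=(1-y)/(1+y)$. Put $u=(1-x)/(1+x)$ for p2, and $u=X$ for pmg. Then $L$ is the field $F$ of Lemma \ref{l3.3}, and $1-u^2$, $1-v^2$ are squares in $\Omega$. For pmg the group $G$ centralizes $H$, so its elements have the form $(\pm x^{\pm1},\pm y^{\pm1})$. Thus in both cases $G$ acts on $u,v$ through $\cW_2$. Apply Lemma \ref{l3.3} with $b=w$.

\case{Case 6.} cmm. Apply Lemma \ref{l3.3} with $u=X$, $v=Y$. Then $L=K(p,w)$, and $B(H)$ is spanned by $(1\pm p,w)$. Also $\iota(p)=\pm p$ and $\iota(w)=\pm w^{\pm1}$. Conclude as in Case 3.

\case{Case 7.} p4 and p4g. For p4 let $u,v$ be the Cayley transforms of $x,y$. For p4g let $u=X$, $v=Y$. Then $L$ is the fixed field of $r=(v,-u)$, and $1-u^2$ is a square in $\Omega$. Since $G\subset\cW_2$ normalizes $H$, the involution $\iota$ is induced by $(v,u)$, by $(1/u,1/v)$, or by their product.

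Use the notation of Lemma \ref{l3.3}, and put $w'=\sqrt{-1}\,w$. The automorphisms $r$, $(v,u)$ and $(1/u,1/v)$ act on $w',f$ as $(1/w',1/f)$, $(-1/w',f)$ and $(w',-f)$. So, with respect to the variables $w',f$, the pair $(L,\iota)$ is as for p2 in Case 5. The class used there is
\[
\alpha'=(w'+1/w'+2,\ 1-p^2)\in\Br(L).
\]
It remains to show that $\alpha'\in B(H)$. We show that $\alpha'=\beta(1-u^2)$.

The following elements lie in $L$:
\begin{gather*}
P=p^2,\qquad n=u^2+v^2,\qquad e_1=2-n,\qquad e_2=(1-u^2)(1-v^2),\\
m_\pm=2\pm\sqrt{-1}\,(q-1/q),\qquad D=m_+m_--n^2.
\end{gather*}
They satisfy
\[
e_1=e_2+(1-P),\qquad m_++m_-=4,\qquad P=\frac{n^2}{m_+m_-},\qquad 2m_+e_1=(m_+-n)^2+D.
\]
Also $(u^2-v^2)^2=P(q-1/q)^2$. Hence, in $\Br(L)$,
\begin{align*}
\beta(1-u^2)=(e_1,e_2P)&=(e_2,1-P)+(e_1,P(1-P)),\\
(e_1,P(1-P))&=(e_1,D)=(m_+,D)=(m_+,1-P).
\end{align*}
So $\beta(1-u^2)=(m_+e_2,1-P)$. On the other hand, $w-1/w=(q-1/q)(1-P)/e_2$. This gives $w'+1/w'+2=(m_+-n)^2/(m_+e_2)$, as required.

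\case{Case 8.} pmm. Put $s=(1+X)/2$ and $t=(1+Y)/2$. Then $B(H)=\mathcal B(s,t)$ and $\iota\in\Sigma$.

\case{Case 9.} p4m. Here $L=K(X+Y,XY)$, and $\iota$ is induced by $(-X,-Y)$. Put $\ell_0(X)=1+X$, $\ell_1(X)=1-X$, $\ell_2(X)=-2$. For $\{i,j,k\}=\{0,1,2\}$ define
\[
n_i=\ell_i(X)\ell_i(Y),\qquad m_i=\ell_j(X)\ell_k(Y)+\ell_k(X)\ell_j(Y).
\]
Then $m_j+m_k=-2n_i$, and $\Delta:=m_i^2-4n_jn_k=-(m_0m_1+m_1m_2+m_2m_0)$. Put $\lambda_i=m_i(m_j+m_k)$ and $\lambda_3=2\Delta$. The four $\lambda$'s have sum $0$. Their ratios generate the same field as the ratios of the $m_i$, which is $L$.

By \eqref{e2.1}, the relations $m_i+m_j=-2n_k$ and $\Delta+\lambda_j=-m_im_k$ give $(m_in_k,m_jn_k)=0$ and $(m_im_k\lambda_j,\lambda_j\lambda_3)=0$. Therefore
\[
\beta\bigl(\ell_j(X)/\ell_k(X)\bigr)=(m_in_k,\ n_jn_k\Delta)=(m_in_k,\ \lambda_j\lambda_3)=(\lambda_j\lambda_k,\ \lambda_j\lambda_3).
\]
Put $s=-\lambda_0/\lambda_1$ and $t=-\lambda_2/\lambda_3$. Then
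\[
(\lambda_0:\lambda_1:\lambda_2:\lambda_3)=\bigl(-s(1-t):1-t:t(1-s):-(1-s)\bigr).
\]
So $L=K(s,t)$, and the three classes are $(s,1-t)$, $(1-s,t)$ and $(s(1-s),t)$. They are independent. Finally $\iota$ interchanges $\lambda_0,\lambda_1$ and fixes $\lambda_2,\lambda_3$, so $\iota=(1/s,t)\in\Sigma$.
\end{proof}

We end this section by computing the unramified Brauer groups, following the method of \cite{CTO}.

\begin{proposition}\label{p3.6}
If $K$ is algebraically closed, then $\Br_u(E_j)\simeq(\Z/2)^j$.
\end{proposition}

\begin{proof}
The case $j=0$ is clear. Let $L=K(s,t)$, $A=\langle\eta_1,\eta_\pi\rangle$ and $E=L(\eta_1,\eta_\pi)$, with $\pi\ne1$. Adjoining the square roots of $s,1-s,t,1-t$ to $E$ gives a rational field, so $\Br_u(E)$ is $2$-primary. We consider only $2$-primary classes. The Galois action on the geometric Picard group $\Z^2$ of a product of two conics is trivial. By the Hochschild--Serre sequence, $\Br_u(E)$ is therefore contained in the image of $\Br(L)$, which is $\Br(L)/A$.

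Let $\gamma\in\Br(L)$. We claim that $\gamma_E$ is unramified if and only if $\gamma\in\mathcal B(s,t)$ and the residue $\partial_\nu\gamma$ lies in $\partial_\nu A$ for each of the six lines $\nu$ given by $s=0,1,\infty$ and $t=0,1,\infty$.

Suppose that $\gamma_E$ is unramified. Let $\nu$ be any prime divisor of $\PP^1\times\PP^1$, with residue field $\kappa$ and local parameter $\varpi$. Write a conic as $z_0^2-uz_1^2=u'\varpi^\epsilon z_2^2$, with units $u,u'$ and $\epsilon\in\{0,1\}$, and take a component of the special fibre. Doing this for the two conics in turn, we extend $\nu$ to $E$ with ramification index $1$. The algebraic closure of $\kappa$ in the new residue field is $\kappa(\sqrt{\partial_\nu A})$. Hence $\partial_\nu\gamma\in\partial_\nu A$ for all $\nu$. After subtracting an element of $\mathcal B(s,t)$, the class $\gamma$ is thus unramified on the affine line over $K(t)$. By Faddeev's exact sequence and Tsen's theorem it is then $0$.

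Conversely, suppose that $\gamma$ satisfies the conditions, and take a discrete valuation of $E$ that is trivial on $K$. If all $s_i$ and $t_i$ are units, $\gamma$ is unramified at it. Otherwise we may assume that its restriction to $K(s)$ is centred at $0$, $1$ or $\infty$, with local parameter $\varpi$. The units of $K(s)$ at this point are squares in the completion of $E$. Over that completion, each element of $\mathcal B(s,t)$ therefore equals $(\varpi,c)$, where $c\in V_t$ is its residue. So $\gamma$ agrees there with an element of $A$, and vanishes. This proves the claim.

Number the lines $s=0,1,\infty$ by $i=0,1,2$. The residue of $\eta_\pi$ along line $i$ is $t_{\pi(j)}t_{\pi(k)}$, where $\{i,j,k\}=\{0,1,2\}$. So $\partial A=V_t$ there unless $\pi(i)=i$, and similarly with $s$ and $t$ interchanged. For a $3$-cycle there is thus no condition, and $\Br_u(E_2)=\mathcal B(s,t)/A\simeq(\Z/2)^2$. For $\pi=(0\,1)$, write $\gamma=\sum_{i,j\in\{0,1\}}c_{ij}(s_i,t_j)$. The conditions at $s=\infty$ and $t=\infty$ both say that $\sum c_{ij}=0$. Hence $\Br_u(E_1)\simeq\Z/2$.
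\end{proof}

\section{Proof of Theorem \ref{t1.5}: reducible actions}

In this section we prove the following theorem.

\begin{theorem}\label{t4.1}
The fixed field of a reducible monomial action of a finite $2$-group in four variables is admissible.
\end{theorem}

We use the following description. Let $G\subset\cN_2\times\cN_2$ be a finite $2$-group acting on $K(x_1,x_2,y_1,y_2)$, and faithfully on $K(x_1,x_2)$. Let $H$ be the stabilizer of the subfield $K(y_1)$, and put $L=K(x_1,x_2)^H$. Then $K(x_1,x_2,y_j)^H$ is the function field of a conic over $L$, with class $\alpha_j\in B(H)$. If $H\ne G$, the generator $\iota$ of $G/H$ interchanges these two fields. Hence
\begin{equation}\label{e4.1}
K(x_1,x_2,y_1,y_2)^G\simeq
\begin{cases}
L(\alpha_1,\alpha_2)&\text{if }H=G,\\
R(L,\iota,\alpha_1)&\text{if }H\ne G.
\end{cases}
\end{equation}
The right-hand side does not depend on the group that produced it. We may therefore realize it by a more convenient group and then exchange the roles of the two pairs of variables.

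\begin{proposition}\label{p4.2}
If $H=G$, the field \eqref{e4.1} is admissible.
\end{proposition}

\begin{proof}
By Proposition \ref{p3.5}, $L=K(s,t)$ and $A=\langle\alpha_1,\alpha_2\rangle\subset\mathcal B(s,t)$. By \eqref{e2.2} the field depends only on $A$. If $A=0$, it is rational. If $|A|=2$, the non-zero class is $(a,b)$ with $L=K(a,b)$; see \eqref{e3.1}. The equation $a=\xi^2-b\eta^2$ then shows that the field is rational.

Let $|A|=4$. Two of the three non-zero elements have the same rank. Suppose that this rank is one. Any two $2$-element subsets of $\{0,1,2\}$ meet. So after applying an element of $\Sigma$, both classes have the form $(s_i,t_j)$ with $i,j\in\{0,1\}$, and Lemma \ref{l2.7} applies. If the rank is two, we can move the two classes to $\eta_1,\eta_\pi$ with $\pi=(0\,1)$ or $(0\,1\,2)$. The field is then $E_1$ or $E_2$.
\end{proof}

\begin{proposition}\label{p4.3}
If $(L,\iota,\alpha)$ is of type A, then $R=R(L,\iota,\alpha)$ is admissible.
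\end{proposition}

\begin{proof}
By \eqref{e2.1}, $(b,g)=0$ for every split $g\in K(b)^\times$.

\case{Case 1.} $\iota(b)=b$.

If $\iota(f)=cf$, then $c=-1$ and Lemma \ref{l2.7} applies. Let $\iota(f)=c/f$. Write the conic as $f=\xi^2-b\eta^2$. Adjoin $\theta=\sqrt b$ to $L(\xi,\eta,\bar\xi,\bar\eta)$, with $\iota(\theta)=\theta$, and let $\gamma$ be the conjugation of this quadratic extension. Put
\[
\zeta_1=\xi+\theta\eta,\qquad \zeta_2=\xi-\theta\eta,\qquad d_j=\zeta_j\,\iota(\zeta_j).
\]
Then $d_1d_2=c$, and the extended field is $K(\theta,d_1,\zeta_1,\zeta_2)$, with $\iota(\zeta_j)=d_j/\zeta_j$. Theorem \ref{t2.3} gives two generators of the fixed field of $\iota$ over $K(\theta,d_1)$, and $\gamma$ interchanges them. By Theorem \ref{t2.1}, $R$ is rational over $K(\theta,d_1)^\gamma$. This is the function field of a conic over $K(b)$ with class $(b,c)=0$. So $R$ is rational.

\case{Case 2.} $\iota(b)\ne b$.

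Choose a generator $\theta$ of $K(b)$ with $\iota(\theta)=-\theta$. If $\iota(f)=cf$, then $c\,\iota(c)=1$. If $\iota(f)=c/f$, then $\iota(c)=c$. Factoring $c$ into linear factors in $\theta$, we find a split $g$ with $c=\iota(g)/g$ or $c=g\,\iota(g)$ respectively. Replace $f$ by $f/g$, which does not change $(b,f)$, and rescale $b$. Now $\iota(f)=f^{\pm1}$, and $\iota(b)$ is $1/b$ or $\delta-b$ with $\delta\in\{0,1\}$. If $\iota(f)=f$, use Lemma \ref{l2.7}, or interchange $b$ and $f$ and use Case 1. Two possibilities remain.

\case{Case 2.1.} $\iota(b)=\delta-b$ and $\iota(f)=1/f$.

Put $h=(1-f)/(1+f)$ and $D=1-h^2$. Then $\iota(h)=-h$ and $\alpha=(b,D)$. Write the conic as $b=\xi^2-D\eta^2$, and write $\xi=\xi_0+h\xi_1$, $\eta=\xi_2+h\xi_3$ with invariant $\xi_i$. Then $R$ is the function field over $K(D)$ of the quadric
\[
\xi_0^2+(1-D)\xi_1^2-D\xi_2^2-D(1-D)\xi_3^2=\delta/2.
\]
It has the smooth rational point $(1/\sqrt2,0,0,0)$ if $\delta=1$, and $(1,\sqrt{-1},1,0)$ if $\delta=0$. So $R$ is rational.

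\case{Case 2.2.} $\iota(b)=1/b$ and $\iota(f)=1/f$.

By \eqref{e4.1}, with $b=x_1^2$ and $f=x_2^2$, the field $R$ is the fixed field of the group generated by
\[
(-x_1,x_2,-y_1,-y_2),\qquad(x_1,-x_2,1/y_1,1/y_2),\qquad(1/x_1,1/x_2,y_2,y_1).
\]
This group is also faithful on $K(y_1,y_2)$, and it preserves $K(x_1)$ and $K(x_2)$. Apply Proposition \ref{p4.2} with the two pairs exchanged.
\end{proof}

Let $U=\langle\sigma,\tau\rangle$ be the four-group acting on one variable by $\sigma(x)=-x$ and $\tau(x)=1/x$. Its fixed field is $K(s)$ with $s=(x+1/x)^2/4$, and $K(x)=K(\sqrt s,\sqrt{1-s})$. The involution $x\mapsto\sqrt{-1}/x$ induces $s\mapsto1-s$. It acts on $U$ by the automorphism $\varphi$ that interchanges $\tau$ and $\sigma\tau$. Let $\omega$ be an automorphism of $U$ of order $3$. We let $U^4$ act on four variables componentwise.

\begin{proposition}\label{p4.4}
If $(L,\iota,\alpha)$ is of type B, then $R=R(L,\iota,\alpha)$ is admissible.
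\end{proposition}

\begin{proof}
Suppose first that $\alpha$ has rank one, say $\alpha=(s,t)$. We may replace $s$ by $1/s$ and $t$ by $1/t$. If $\iota$ preserves $K(s)$, we may thus assume that $\iota(s)\in\{s,1/s,1-s\}$ and $\iota(t)\in\{t,1/t,1-t\}$. The triple is then of type A, unless $\iota=(1-s,1-t)$, in which case Lemma \ref{l2.7} applies. If $\iota$ interchanges $K(s)$ and $K(t)$, the zeros and poles of $\iota(s)$ and of $t$ lie among three points. So we may assume that $\iota(s)$ and $t$ have the same pole. Then $\iota$ is affine, and Lemma \ref{l2.7} applies.

Now let $\alpha=\eta_1$. Either $\iota=(\pi,\pi')\in S_3\times S_3$, or $\iota$ is given by $s_i\leftrightarrow t_{\pi(i)}$. Suppose that $\pi=\pi'$ in the first case, or $\pi^2=1$ in the second. Then $\iota$ permutes the coordinates of $(s_0/t_0:s_1/t_1:s_2/t_2)$, possibly inverting all of them. So it acts monomially on the two generators of $L$ in \eqref{e3.1}, and it fixes $\alpha$. The triple is of type A, by Proposition \ref{p3.5} for $H=1$.

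Otherwise $\iota(\alpha)\ne\alpha$. Up to the stabilizer $S_3\times C_2$ of $\eta_1$ in $\Sigma$, exactly three possibilities remain:
\begin{enumerate}\itemsep=0pt
\item[(1)] $\iota$ acts non-trivially on just one of $K(s)$, $K(t)$;
\item[(2)] $\iota$ preserves both fields and acts non-trivially on both;
\item[(3)] $\iota$ interchanges the two fields.
\end{enumerate}
It therefore suffices to treat one triple of each kind with $\alpha$ of rank two and $\iota(\alpha)\ne\alpha$.

Identify $L$ with $K(x_1,x_2)^{U\times U}$. For $\psi,\psi'\in\operatorname{Aut}U$, the homomorphism $(g,h)\mapsto\psi(g)\psi'(h)$ from $U\times U$ to $U\subset PGL_2(K)$ defines a conic over $L$. Its kernel is the graph of $\psi'^{-1}\psi$, and the six possible graphs give the six classes $\eta_\pi$. By \eqref{e4.1}, $R$ is thus the fixed field of the group $G=\langle G_0,\iota\rangle$ given in the corresponding case below, where $g,h$ run over $U$.

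\case{Case 1.} $G_0=\{(g,\,h,\,gh,\,\varphi(g)h)\}$ and $\iota=(\sqrt{-1}/x_1,\,x_2,\,y_2,\,y_1)$.

The kernel of the action on $K(y_1,y_2)$ is generated by $(\sigma,\sigma,1,1)$. Divide by it, using the variables $x_1x_2$ and $x_1/x_2$, and apply \eqref{e4.1} with $K(y_1,y_2)$ as the base. The stabilizer $H$ of $K(x_1x_2)$ consists of the elements that invert both or neither of $x_1,x_2$. Those in $G_0$ act on $y_1,y_2$ by scalings, and the others act by $(\pm1/y_2,\pm1/y_1)$. So $H$ is of type cm, and $R$ is the field of a Weil restriction for this $H$. If its class is $0$, then $R$ is rational over $K(y_1,y_2)^G$, hence over $K$. Otherwise $R$ is admissible by Propositions \ref{p3.5} and \ref{p4.3}.

\case{Case 2.} $G_0=\{(g,\,h,\,g\,\omega(h),\,\varphi(g)\,\omega\varphi(h))\}$ and $\iota=(\sqrt{-1}/x_1,\,\sqrt{-1}/x_2,\,y_2,\,y_1)$.

Since $\varphi\omega(h)=\omega\varphi(h)$ only for $h=1$, the group $G$ is faithful on $K(y_1,y_2)$. It preserves $K(x_1)$ and $K(x_2)$. Apply Proposition \ref{p4.2}.

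\case{Case 3.} $G_0=\{(g,\,h,\,\omega(g)\omega^2(h),\,\omega^2(g)\omega(h))\}$ and $\iota=(x_2,x_1,y_2,y_1)$.

The elements $(g,g,g,g)$ and $\iota$ generate a normal subgroup $N$ of order $8$. Put
\[
A_0=x_1-x_2,\qquad A_1=x_1+x_2,\qquad A_2=1-x_1x_2,\qquad A_3=1+x_1x_2,
\]
and define $A'_j$ in the same way from $y_1,y_2$. The three ratios $A_j/A_0$ generate $K(x_1,x_2)$. The group $N$ acts on them by all eight sign changes, and it acts on the $A_j'/A_0'$ by the same signs. Put
\[
r_j=A_j'/A_j,\qquad F=K(r_1/r_0,\,r_2/r_0,\,r_3/r_0),\qquad (a_0,a_1,a_2,a_3)=(A_0^2,-A_1^2,-A_2^2,A_3^2).
\]
The fixed field of $N$ is generated over $F$ by the ratios of the $a_j$, and
\[
\textstyle\sum_j a_j=0,\qquad \sum_j (r_j/r_0)^2a_j=0.
\]
These equations define a $2$-dimensional subspace $S\subset F^4$. Counting transcendence degrees, we see that $F$ is a rational function field in three variables and that the fixed field of $N$ is $F(\PP(S))$.

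An element $(g,h)\in U\times U$ permutes the $A_j$ up to signs and a common factor. The permutation depends only on $gh$. It is $(0\,1)(2\,3)$ for $gh=\sigma$, and $(0\,2)(1\,3)$ for $gh=\tau$. For an element of $G_0$, the product of the last two components is also $gh$, so the $A_j'$ undergo the same permutation. Thus $G/N\simeq U$ acts on $F$ monomially and faithfully. It permutes the $a_j$ up to a common factor. So its action on $\PP(S)$ comes from the semilinear action on $S$ that permutes the coordinates. By Theorems \ref{t2.1} and \ref{t1.2}, $R$ is rational.
\end{proof}

\begin{proof}[\indent Proof of Theorem \ref{t4.1}]
An irreducible rational representation of a $2$-group has $2$-power degree. So $M$ has a $G$-stable saturated sublattice of rank $2$. Averaging a projection onto it gives an equivariant idempotent $\varepsilon$ of $M\otimes\Z[1/2]$. By Lemma \ref{l2.5}, applied to $\varepsilon M\oplus(1-\varepsilon)M$, we may assume that $G\subset\cN_2\times\cN_2$. Apply Lemma \ref{l2.6} to the kernel of the action on $K(x_1,x_2)$. We may then assume that this kernel is trivial, so that \eqref{e4.1} holds.

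If $H=G$, use Proposition \ref{p4.2}. If $H\ne G$ and $\alpha_1=0$, the fixed field is rational over $K(x_1,x_2)^G$, hence over $K$. Otherwise use Propositions \ref{p3.5}, \ref{p4.3} and \ref{p4.4}.
\end{proof}

\section{Proof of Theorem \ref{t1.5}: irreducible actions}

We show that every irreducible action not equivalent to that of $G_*$ has the same fixed field as a reducible one. If an action is reduced and irreducible, the centre of $G$ is cyclic, and its involution $z$ has $\rho(z)=-I$. Among groups of order $\le8$, only $C_8$ and $Q_8$ have such an action.

We begin with a construction. Let the action be reduced and irreducible, and let $\{1,z,e,ez\}$ be a normal four-subgroup. Some $\theta\in G$ conjugates $e$ to $ez$. So the two eigenspaces of $\rho(e)$ have dimension $2$ and are interchanged by $\theta$. Let $M_+$ and $M_-$ be the projections of $M$ to them. Let $\tilde G$ be the group given by Lemma \ref{l2.5} for $M_+\oplus M_-$. Choose a basis $x_1,x_2$ of $M_+$ on which the stabilizer of $M_+$ acts through $\cN_2$. Let $x_3,x_4$ be its image under a lift of $\theta$. Then:
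\begin{equation}\label{e5.1}
\parbox{0.85\textwidth}{$\tilde G\subset\cN_4$ permutes the pairs $\{x_1,x_2\}$ and $\{x_3,x_4\}$, and is transitive on the four indices. Its group $T$ of scalings acts faithfully on each pair.}
\end{equation}
Transitivity follows from irreducibility. The last assertion holds because $M+M_+=M+M_-=M_+\oplus M_-$.

\begin{lemma}\label{l5.1}
Let a finite $2$-group $G$ act monomially in four variables. Suppose that $e\in G$ has a fixed point, and that $\{\pm I,\pm\rho(e)\}$ is a normal four-subgroup of $\rho(G)$. Then the fixed field is admissible.
\end{lemma}

\begin{proof}
We may assume that the action is reduced and, by Theorem \ref{t4.1}, irreducible. Use \eqref{e5.1}. Some lift of $e$ has a fixed point, and hence fixes $x_1$ and $x_2$. After rescaling, this lift and one of its conjugates are
\[
(x_1,x_2,1/x_3,1/x_4)\quad\text{and}\quad(1/x_1,1/x_2,x_3,x_4).
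\]
Each is the only element of $\tilde G$ that has its matrix and fixes one pair. So they generate a normal subgroup $N$, their product is central, and $\tilde G\subset\cW_4$.

By Theorem \ref{t2.3}, the fixed field of $N$ is $K(P,Q,P',Q')$, where
\[
P=\frac{x_1x_2+1}{x_1+x_2},\qquad Q=\frac{x_1x_2-1}{x_1-x_2},
\]
and $P',Q'$ are formed in the same way from $x_3,x_4$. The generators $(x_1,-x_2)$, $(x_1,1/x_2)$, $(x_2,x_1)$ of $\cW_2$ act on $P,Q$ as $(-Q,-P)$, $(1/P,1/Q)$, $(P,-Q)$. So $\tilde G/N$ acts monomially and preserves the sublattice spanned by $P/Q$ and $P'/Q'$. Apply Theorem \ref{t4.1}.
\end{proof}

From now on we identify $U$ with the diagonal subgroup of $U^4$. Thus $\sigma=(-x_1,\dots,-x_4)$ and $\tau=(1/x_1,\dots,1/x_4)$. Multiplying all variables by $\sqrt{-1}$ interchanges $\tau$ and $\sigma\tau$.

\begin{lemma}\label{l5.2}
Let a finite $2$-group $G$ act monomially in four variables. If $\rho(G)\simeq Q_8$, or if $\rho(G)$ contains $C_8$ with index $\le2$, then the fixed field is admissible.
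\end{lemma}

\begin{proof}
We may assume that the action is reduced.

\case{Case 1.} $G\simeq Q_8$.

Identify $M\otimes\Q$ with the rational quaternions. Let $\mathcal L=\Z\langle1,i,j,k\rangle$, let $\mathcal H$ be the Hurwitz order, and put $\mathfrak p=\mathcal H(1+i)$. This two-sided ideal is the sublattice of $\mathcal L$ with even coordinate sum, and $\mathcal H/\mathfrak p=\mathbb F_4$. Left ideals of $\mathcal H$ are principal, so we may assume that $\mathcal HM=\mathcal H$. Then $\mathfrak p=\mathfrak pM\subsetneq M\subset\mathcal H$. Hence $M$ is isomorphic to $\mathcal L$ or to $\mathcal H\simeq\mathfrak p$.

Use Lemma \ref{l2.5} to pass to the lattice $\mathcal L$. We obtain $\tilde G\subset\cN_4$. Rescale so that $\tau$ is a lift of $z$. If $M=\mathcal L$, then $\tilde G\subset\cW_4$. After the Cayley substitution $\tau$ is a scaling, so $|\rho(\tilde G)|\le4$ and the action is reducible.

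If $M=\mathfrak p$, then $\tilde G/\langle\sigma\rangle\simeq Q_8$. Every $g\in\tilde G\setminus U$ has $g^2\in\{\tau,\sigma\tau\}$. So $U$ is central and $\tilde G\subset\cW_4$. We may assume that $g^2=\tau$ for some $g$. After the Cayley substitution, $\rho(\tilde G)$ is a quotient of $\tilde G/\langle\tau\rangle$. This group has order $8$ and contains the four-group generated by $\sigma$ and $g$. So it is neither $C_8$ nor $Q_8$, and the new action is reducible.

\case{Case 2.} $G$ contains $\langle h\rangle\simeq C_8$ with index $\le2$.

Identify $M\otimes\Q$ with $\Q(\zeta)$, where $h$ acts as a primitive eighth root of unity $\zeta$. If $G=\langle h\rangle$, we may take $M=\Z[\zeta]$. Otherwise an element $r\notin\langle h\rangle$ acts by $m\mapsto u\,\gamma(m)$, where $\gamma$ is a non-trivial automorphism of $\Q(\zeta)$. The group $G$ is not generalized quaternion, because $u\bar u\ne-1$. So we may choose $r$ with $r^2=1$ \cite[Theorem 5.4.4]{Go}, and by Hilbert's Theorem 90 we may take $u=1$. The fixed field of $\gamma$ is $\Q(\sqrt{-1})$ or $\Q(\sqrt{\pm2})$. It has class number one, and only its prime over $2$ ramifies in $\Q(\zeta)$. So we may assume that the $\gamma$-stable ideal $M$ is $\Z[\zeta]$ or $(1-\zeta)\Z[\zeta]$.

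Pass to the lattice $\Z[\zeta]$ with basis $1,\zeta,\zeta^2,\zeta^3$. The scalings of the resulting group $\tilde G$ lie in $\langle\sigma\rangle$. After rescaling, $h$ lifts to $\tilde h=(x_2,x_3,x_4,1/x_1)$. A lift of $r$ is the product of the purely monomial automorphism $\gamma$ and a scaling that commutes with $\tilde h$ modulo $\langle\sigma\rangle$. The coefficients of such a scaling are $\pm(1,1,1,1)$ or $\pm(1,-1,1,-1)$. Hence $\tilde G\subset\cW_4$. Note that $\gamma$ fixes the indices $1$ and $3$. After the Cayley substitution, all the generators therefore preserve the sublattice spanned by $u_1u_3$ and $u_2u_4$. So the new action is reducible.

In both cases Theorem \ref{t4.1} applies.
\end{proof}

\begin{proof}[\indent Proof of Theorem \ref{t1.5}]
By \eqref{e4.1}, the groups $G_0$ in Cases 1 and 3 of Proposition \ref{p4.4} have fixed fields $E_1$ and $E_2$. The unramified Brauer groups are given by Proposition \ref{p3.6}, and $\Br_u$ vanishes for retract rational fields over $\bar K$ \cite{Sa}. It remains to prove that the fixed field is admissible unless the action is equivalent to that of $G_*$.

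By Theorem \ref{t4.1} we may assume that the action is reduced and irreducible. A $2$-group with no normal four-subgroup is cyclic, dihedral, semidihedral or generalized quaternion \cite[Theorem 5.4.10]{Go}. Since $GL_4(\Q)$ has no element of order $16$, Lemma \ref{l5.2} covers these groups. So let $G$ have a normal four-subgroup $\{1,z,e,ez\}$. By Lemma \ref{l5.1} we may assume that
\begin{equation}\label{e5.2}
\text{no non-central element of a normal four-subgroup of $G$ has a fixed point.}
\end{equation}

\medskip
Step 1. Use \eqref{e5.1}, and rescale so that $\tau$ is a lift of $z$. Let
\[
\tilde e=(c_1x_1,\ c_2x_2,\ c_3/x_3,\ c_4/x_4)
\]
be a lift of $e$. Its square lies in $T$ and fixes the second pair, so $c_1,c_2=\pm1$. This holds for every lift. By \eqref{e5.2}, $\langle T,\tilde e\rangle$ acts faithfully on the first pair, by sign changes. The images of $T$ and of $\langle T,\tilde e\rangle$ in $\{\pm1\}^2$ are stable under the interchange of the two coordinates, by transitivity. The same holds for $\tilde e\tau$ and the second pair. There are thus two possibilities.
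\begin{enumerate}
\item[(a)] $T=1$ and $\tilde e=(-x_1,-x_2,-1/x_3,-1/x_4)$.
\item[(b)] $T=\langle\sigma\rangle$, $c_1=-c_2=\pm1$ and $c_3=-c_4=\pm1$.
\end{enumerate}

In case (b), $U$ and $\langle U,\tilde e\rangle$ are normal in $\tilde G$, and the four components of $\tilde e\in U^4$ are distinct.

In case (a), $\tilde G=G\subset\cW_4$. Apply the Cayley substitution, multiply the last two variables by $\sqrt{-1}$, and call the new variables $x_i$ again. Then $z$ becomes $\sigma$ and $e$ becomes $\tau$. So $U$ is normal in $\tilde G$, but not central.

In both cases we have:
\begin{equation}\label{e5.3}
\parbox{0.85\textwidth}{$\tilde G$ has no normal subgroup $\langle\sigma,\sigma'\rangle$ in which $\sigma'$ changes the signs of exactly two variables and fixes the other two.}
\end{equation}
In case (b) this holds because $T=\langle\sigma\rangle$. In case (a), such a $\sigma'$ would invert two of the original variables and fix the others, contrary to \eqref{e5.2}.

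Let $\bar G\subset S_4$ be the group of permutations of the indices induced by $\tilde G$, and let $G_0$ be the kernel of $\tilde G\to\bar G$.

\medskip
Step 2. We show that we may assume the following: $\tilde G$ has a normal subgroup $C=\langle U,c\rangle$, where $c\in U^4$ has four distinct components. In case (b) take $c=\tilde e$. Consider case (a), where $G_0\subset U^4$.

Suppose that $G_0\ne U$. Choose a normal subgroup $C=\langle U,c\rangle$ of $\tilde G$, of order $8$ and contained in $G_0$. Since the diagonal $U$ is normal, each element of $\tilde G$ acts on $U^4$ by permuting the components and applying one automorphism of $U$ to all of them. So the partition of the indices according to the components of $c$ is $\bar G$-stable, and its blocks have equal size. If they have size $2$, then, up to order, $C$ contains $(1,1,\lambda,\lambda)$ and $(\lambda,\lambda,1,1)$, and conjugation permutes these two elements. Their product is central, so $\lambda=\sigma$. This contradicts \eqref{e5.3}. Hence the components of $c$ are distinct.

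Suppose that $G_0=U$. Then $\rho(\tilde G)/\{\pm I\}=\bar G$. If $|\bar G|=4$, the action is reducible or $\rho(\tilde G)$ is $C_8$ or $Q_8$. If $|\bar G|=8$, let $h\in\rho(\tilde G)$ induce a $4$-cycle. Its conjugates lie among $\pm h^{\pm1}$. So either $h$ has order $8$, or $h^2\ne-I$ is a central involution and the action is reducible. Theorem \ref{t4.1} and Lemma \ref{l5.2} finish these cases.

\medskip
Step 3. Label each index by the corresponding component of $c$. Write the components in the order $1,\sigma,\tau,\sigma\tau$. Let $g\in\tilde G$ induce the automorphism $\psi$ of $U$, and write $gcg^{-1}=c\lambda$ with $\lambda\in U$. Comparing components shows that $g$ permutes the indices by the affine map $\nu\mapsto\lambda\psi(\nu)$. In particular, the elements that induce translations centralize $U$, and $G_0\subset U^4$.

We have $\psi(\sigma)=\sigma$, since $\sigma$ is the only non-trivial scaling in $U$. So the transitive group $\bar G$ either is the group of translations, or contains a $4$-cycle whose square is the translation by $\sigma$. In both cases this translation is central in $\bar G$.

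Suppose that, for a non-trivial translation that is central in $\bar G$, the involutions of $\tilde G$ lying over it form a single coset $jU$. Then $\langle U,j\rangle$ is normal, and its image under $\rho$ is $\{\pm I,\pm\rho(j)\}$. The involution $j$ interchanges the indices in pairs, so it has a fixed point. Thus Lemma \ref{l5.1} applies. We look for such a coset.

\medskip
Step 4. Suppose that $G_0\ne C$. Let $G_1$ be the inverse image in $\tilde G$ of the group generated by the translation by $\sigma$. Consider the kernel of the action of $G_1$ on the first two variables.

If this kernel is non-trivial, it contains an element $(1,1,\lambda,\lambda)$ with $\lambda\ne1$, because it is stable under the interchange of the last two components. By \eqref{e5.3}, $\lambda\ne\sigma$. So this element has the matrix $\rho(c)$, and it has a fixed point. Lemma \ref{l5.1} applies.

If the kernel is trivial, then $G_1$ embeds in $\cW_2=U\wr C_2$. Since $|G_1|\ge32$, the two groups are equal. The involutions of $U\wr C_2$ outside $U\times U$ form a single coset of $U$. Step 3 applies.

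\medskip
Step 5. Suppose that $G_0=C$. Let $g$ lie over the translation by $\lambda\ne1$, so that $gcg^{-1}=c\lambda$. The element $g^2\in C$ commutes with $g$, so it lies in $U$. The elements over this translation form the two cosets $gU$ and $gcU$, and their squares are $g^2$ and $g^2\lambda$ respectively. So if $g^2\in\{1,\lambda\}$ and the translation is central in $\bar G$, Step 3 applies.

If $k\in\tilde G$ induces a $4$-cycle, take $g=k^2$ and $\lambda=\sigma$. The element $k$ acts non-trivially on $U$ and commutes with $g^2\in U$. Hence $g^2\in\{1,\sigma\}$, and we are done.

In the only remaining case, $\bar G$ is the group of translations and $g^2\notin\{1,\lambda\}$ for all $g$ and $\lambda$ as above. Then $U$ is central, so we are in case (b), and the action of $\tilde G$ is equivalent to the given one. Choose $g_1$ over the translation by $\sigma$, and $g_2$ over the translation by $\sigma\tau$. Multiplying $g_1$ or $g_2$ by $c$ changes $[g_1,g_2]$ by $\sigma\tau$ or $\sigma$ respectively. This commutator lies in $U$, because all squares do. So we may assume that $g_1$ and $g_2$ commute.

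Squaring in the abelian group $\langle U,g_1,g_2\rangle$ now defines an automorphism $\lambda\mapsto g^2$ of $U$ with no non-trivial fixed element. After interchanging $\tau$ and $\sigma\tau$ if necessary, we may choose the commuting elements $g_1,g_2$ over $\sigma,\sigma\tau$ with $g_1^2=\tau$ and $g_2^2=\sigma$. Let $x_1$ be the variable fixed by $c$. Take
\[
x_2=g_1(x_1),\qquad x_3=g_2(x_1),\qquad x_4=g_1g_2(x_1)
\]
as the other variables. Then $g_1$, $g_2$ and $g_3=c$ are given by \eqref{e1.1}, so $\tilde G=G_*$.
\end{proof}

\begin{remark}\label{r5.3}
We have $\Br_u(\C(x_1,\dots,x_4)^{G_*})=0$. Indeed, the involutions of $G_*$ lie in $C$, and their fixed loci in $X=(\PP^1)^4$ have dimension $\le1$. So $G_*$ acts freely outside a subset of codimension $3$. Since $\operatorname{Pic}X$ is a permutation module, the Hochschild--Serre sequence embeds $\Br_u$ in the cokernel of $(\operatorname{Pic}X)^{G_*}\to H^2(G_*,\C^\times)$.

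The element $g_3$ acts on $A=\langle g_1,g_2\rangle\simeq(\Z/4)^2$ by $J=\left(\begin{smallmatrix}1&2\\2&3\end{smallmatrix}\right)$. Here $\det J=-1$, and each of $I\pm J$ is twice an invertible matrix. So $H^1(\langle g_3\rangle,\operatorname{Hom}(A,\C^\times))=0$ and $H^2(A,\C^\times)^{g_3}\simeq\Z/2$. It follows that $|H^2(G_*,\C^\times)|\le2$. Finally, the lifts $F\mapsto x_1x_3\,g_1(F)$ and $F\mapsto g_2(F)$ to the sections of $\mathcal O(1,1,1,1)$ anticommute. So this line bundle has non-zero image, and the cokernel vanishes.

Thus, over $\C$, the exception in Theorem \ref{t1.5} can be removed if and only if this one field is rational.
\end{remark}

\section{Applications}

\begin{proof}[\indent Proof of Theorem \ref{t1.6}]
In the reduction of a purely monomial action every element has a fixed point. In the reduction of \eqref{e1.1} the element $g_3$ has none, because $g_3(x_1x_2)=-x_1x_2$. So Theorem \ref{t1.5} applies. Combine it with Theorem \ref{t1.4}.
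\end{proof}

\begin{proof}[\indent Proof of Theorem \ref{t1.7}]
Write $V^*=\bigoplus_iV_i$ with $V_i$ irreducible. The field $K$ contains all roots of unity of $2$-power order. So each $V_i$ is induced from a $1$-dimensional representation \cite[\S8.5]{Se}, and has dimension $1$, $2$ or $4$. Choose a basis of each $V_i$ that $G$ permutes up to scalars. Let $F$ be the field generated by the ratios of basis vectors lying in the same $V_i$.

Then $G$ acts monomially on $F$, in $n=\sum_i(\dim V_i-1)\le4$ variables. If $n=4$, at least two of the $V_i$ contribute, so the action is reducible and $F^G$ is admissible by Theorem \ref{t4.1}. If $n\le3$, then $F^G$ is rational by L\"uroth's theorem and Theorems \ref{t1.1} and \ref{t1.2}. Both $K(V)$ and $K(\PP(V))$ arise from $F$ by adjoining variables $x$ with $g(x)\in Fx$ for all $g\in G$. By Theorem \ref{t2.2}, their fixed fields are rational over $F^G$.

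Now let $K=\C$ and let $V$ be faithful. Then $\Br_u(\C(V)^G)\simeq B_0(G)$ \cite{Bo}. By Proposition \ref{p3.6}, $\C(V)^G$ is rational if and only if $B_0(G)=0$. For the last assertion we may discard repeated summands of $V$, so that $V^*$ lies in the regular representation. By Theorem \ref{t2.1}, $\C(x_g:g\in G)^G$ is then rational over $\C(V)^G$.
\end{proof}

\end{document}
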